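\documentclass[onecolumn,english]{revtex4}
\usepackage{babel,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }

\begin{document}

\title{A universal damping bound for quasinormal modes of the massive scalar field around Kerr black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a lower bound on the damping rate of the quasinormal modes of a
scalar field of mass $\mu$ around a non-extremal Kerr black hole. There is a
number $c_0>0$, the same for all spins, masses and multipoles, such that
every non-growing mode has $\im\omega\le-c_0\kappa$ whenever
$\mu M\le c_0(\ell+1)$ or $|\re\omega|\ge(1-c_0)\mu$. Here $\kappa$ is the
surface gravity. The second condition allows arbitrarily heavy fields and
covers the branch point $\omega=\mu$. Quasi-resonances therefore require a
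mass that grows with the multipole number, and a frequency that is a fixed
fraction below the mass. We also show that growing modes have
$|\omega|<2\mu$, and $|\omega|<\mu$ if $\mu M\le c_0(\ell+1)$.
\end{abstract}

\maketitle

\section{Introduction}

A mass term changes the spectrum of a scalar field around a Kerr black hole
in several ways. First, it creates bound states, which can grow through
superradiance \cite{Detweiler,Dolan,SR14}, although a mode of given azimuthal
number is stable when the field is heavy enough \cite{Beyer}. Second, the
damping of a quasinormal mode can tend to zero at a finite mass. Such
quasi-resonances were found for non-rotating holes in \cite{Ohashi}, and on
the Schwarzschild background their frequency cannot exceed $\mu$ \cite{KZ05}.
Finally, the spectral problem acquires branch points at $\omega=\pm\mu$, and
for heavy fields the ringing is governed by timelike rather than null orbits.

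Konoplya and Zhidenko \cite{KZ06} computed the massive quasinormal modes of
the Kerr solution for $\mu M$ up to order one. All the modes that they found
were damped, and quasi-resonances appeared as $\mu$ increased. The search was
later extended to $\mu M\sim3$ for nearly extremal rotation \cite{KZ13}.
Because quasi-resonances do occur, the natural question is where in the space
of parameters the damping can become small. A computation covers finitely
many modes and cannot settle this.

The analytical results that we know are of two kinds. Mode stability excludes
growing and real frequencies but does not bound the damping. For massless
fields it is due to Whiting \cite{Whiting} and Shlapentokh-Rothman
\cite{SR15}; see also \cite{Casals}, and \cite{Hintz} for a range of masses
on Kerr--de Sitter. Petersen and Vasy \cite{PV} recently recast Whiting's
transformation as a Fourier transform. They discuss the massive equation and
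place the failure of the real-frequency argument at $\mu\ge|\omega|$, so we do
not claim the mere absence of real modes with $|\omega|>\mu$ as new. Results
of the second kind give regions free of modes below the real axis, at high
frequency \cite{WZ,Dyatlov,Stucker} and near zero frequency \cite{Stucker}.
For Kerr they concern the massless field and a fixed spin.

Here we prove that the non-growing modes obey
\begin{equation}\label{main}
\im\omega\le-c_0\kappa\qquad\text{if}\qquad
\mu M\le c_0(\ell+1)\quad\text{or}\quad|\re\omega|\ge(1-c_0)\mu ,
\end{equation}
with one constant $c_0$ for all $|a|<M$, all $\mu\ge0$ and all multipoles.
We use Whiting's transformation, in the Fourier form of \cite{PV}, and complex
scaling \cite{AC,SBZ}. The observation that makes the bound uniform is that
the transformed potential is convex for every mass, down to the threshold and
slightly below it. Its curvature is bounded below by a multiple of
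$M^2-a^2$, which produces the factor $\kappa$.

Sec.~II contains the wave equation, the boundary conditions and the
transformation. The theorem is stated and proved in Sec.~III. Its
consequences and limitations are discussed in Sec.~IV.

\section{Basic equations}

We put $M=1$. For $\Phi=e^{-i\omega t+im\phi}R(r)S(\theta)$ the Klein--Gordon
equation in Boyer--Lindquist coordinates separates into
\begin{gather}
\frac{d}{dr}\Big(\Delta\frac{dR}{dr}\Big)
+\Big(\frac{K^2}{\Delta}-\lambda-\mu^2r^2\Big)R=0,\label{rad0}\\
L_mS+(a^2\omega^2\sin^2\theta+a^2\mu^2\cos^2\theta-2am\omega)S=\lambda S,
\label{ang}
\end{gather}
where $\Delta=r^2-2r+a^2$, $K=\omega(r^2+a^2)-am$, and $L_m$ is the associated
Legendre operator, with eigenvalues $j(j+1)$, $j=|m|,|m|+1,\dots$
Let $\chi^2=\omega^2-\mu^2$.

For complex $\omega$ it is convenient to define the multipole number without
following branches of $\lambda$. We normalize the regular solution $S$ in
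$L^2(\sin\theta\,d\theta)$ and define real numbers $\ell\ge|m|$ and
$s_0\in[0,1]$ by
\[
\ell(\ell+1)=\langle S,L_mS\rangle,\qquad s_0=\langle S,\sin^2\theta\,S\rangle .
\]
By (\ref{ang}), $[L_m-\ell(\ell+1)]S=a^2\chi^2(s_0-\sin^2\theta)S$. Hence
$\ell(\ell+1)$ is within $a^2|\chi|^2$ of some $j(j+1)$, and $\ell$ is the
usual integer when $a\chi=0$.

Let $z=r-1$ and $b=\sqrt{1-a^2}$. Then $\Delta=z^2-b^2$, the horizon is at
$z=b$, and $\kappa=b/(2+2b)\le b/2$. Substituting the value of $\lambda$
obtained by pairing (\ref{ang}) with $S$, we write (\ref{rad0}) as
\begin{equation}\label{rad}
(\Delta R')'+\Big[\chi^2\Delta+2Bz+\frac{q^2}{\Delta}-\Lambda\Big]R=0,
\qquad q=Az+\nu,
\end{equation}
with
\begin{equation}\label{par}
A=2\omega,\quad B=\omega^2+\chi^2,\quad \nu=2\omega-am,\quad
\Lambda=\ell(\ell+1)+a^2s_0\chi^2-2B .
\end{equation}

Complex conjugation sends $(\omega,m)$ to $(-\bar\omega,-m)$, so we take
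$\re\omega\ge0$. As in \cite{KZ06}, $\chi\ne0$ lies in the quadrant of
$\omega$. Precisely, $\psi=\arg\chi$ lies in $[-\pi/2,0]$ if $\im\omega\le0$,
and in $(0,\pi/2]$ if $\im\omega>0$. Let $\Theta'=q/\Delta$. A \emph{mode} is
a solution $R\not\equiv0$ such that
\begin{gather}
g=e^{i\Theta}R\ \text{ is analytic at }z=b,\label{bc1}\\
R\sim\text{const}\cdot e^{i\chi z}z^{iB/\chi-1}\quad\text{as }|z|\to\infty,\quad
0\le\arg z\le\pi .\label{bc2}
\end{gather}
These are the usual ingoing and outgoing conditions. Exactly one solution, up
to a factor, satisfies (\ref{bc2}) \cite{Olver}, and it is the analytic
continuation of the outgoing wave from real $\omega>\mu$. The damped
quasi-bound states and the stationary clouds have the opposite sign of $\chi$
and are not modes in this sense. The growing bound states are modes.

From now on we assume $\im\omega\ge-b/8$. Then $K_+=q(b)=2(1+b)\omega-am$ has
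$\im K_+\ge-b/2$. The function $g$ obeys
\begin{equation}\label{geq}
(\Delta g')'-2iqg'=Fg,\qquad F=\Lambda+iA-\chi^2\Delta-2Bz .
\end{equation}
The exponents at $z=b$ are $0$ and $iK_+/b$. The second has real part at most
$1/2$, so $g(b)\neq0$.

To transform the equation, let $\tilde g=e^{-i\Theta}R=e^{-2i\Theta}g$ and
\begin{equation}\label{transform}
H(k)=\int_b^{b+\infty e^{i\beta}}e^{ikz}\tilde g(z)\,dz,\qquad0\le\beta<\pi .
\end{equation}
Near $z=b$ we have $\tilde g=O(|z-b|^{-1/2})$. By (\ref{bc2}) the integral
converges for $\im[(k+\chi)e^{i\beta}]>0$. Varying $\beta$ defines an analytic
function in the $k$ plane cut along $k+\chi\le0$. It is not identically zero,
because the Laplace transform is injective. Taking $\beta=\pi/4$ gives
\begin{equation}\label{decay}
|H|+|H'|=O(e^{-b\im k}),\qquad|k|\to\infty,\quad0\le\arg k\le\pi/2 .
\end{equation}
The equation for $\tilde g$ is
\[
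(\Delta\tilde g'+2iq\tilde g)'-iA\tilde g+(\chi^2\Delta+2Bz-\Lambda)\tilde g=0 .
\]
Both $\Delta\tilde g$ and $\Delta\tilde g'+2iq\tilde g=e^{-2i\Theta}\Delta g'$
vanish at $z=b$. We may therefore integrate by parts without boundary terms,
replacing $z$ by $-i\partial_k$ and $\partial_z$ by $-ik$. With
$D=k^2-\chi^2$ this gives
\begin{equation}\label{Heq}
(DH')'-2i(Ak+B)H'+(b^2D+2\nu k-\Lambda-iA)H=0 .
\end{equation}
Thus $G=H\exp[-i\int(Ak+B)\,dk/D]$ satisfies
\begin{equation}\label{dual}
(DG')'+\Big[b^2D+2\nu k+\frac{(Ak+B)^2}{D}-\Lambda\Big]G=0 .
\end{equation}
This is (\ref{rad}) with $(b,\nu)$ and $(\chi,B)$ exchanged. The point
$k=\chi$, where $H$ is analytic, plays the role of the horizon, and $K_+$ is
replaced by
\[
\Gamma=A\chi+B=(\omega+\chi)^2 .
\]
Unlike $K_+$, this is positive for all real $\omega>\mu$.

\section{Analytical results}

\begin{theorem}
There is an absolute constant $c_0>0$ such that the following holds for every
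$|a|<M$, every $\mu\ge0$ and every mode.

(a) If $\im\omega\le0$, and either $\mu M\le c_0(\ell+1)$ or
$|\re\omega|\ge(1-c_0)\mu$, then $\im\omega\le-c_0\kappa$.

(b) If $\im\omega>0$, then $|\omega|<2\mu$. If in addition
$\mu M\le c_0(\ell+1)$, then $|\omega|<\mu$.
\end{theorem}

The theorem follows from three lemmas. The first treats frequencies and
masses that are small compared with $\ell+1$, where the centrifugal barrier
dominates. The second treats the range in which waves are trapped, and the
third treats growing modes. We repeatedly use the fact that a solution of a
Riccati equation cannot leave a disc if the flow points strictly inward on
its boundary.

\begin{lemma}\label{low}
There is $\eta_0\in(0,1)$ such that no mode with
$|\omega|+\mu\le\eta_0(\ell+1)$ satisfies either

(i) $-b/8\le\im\omega\le0$, or

(ii) $\im\omega>0$ and $|\omega|\ge\mu$.
\end{lemma}

\noindent\emph{Proof.}
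Otherwise there is a sequence of such modes with
$\eta=(|\omega|+\mu)/N\to0$, where $N=\ell+1$. All parameters, including $a$,
may vary along it. By (\ref{par}),
\[
A=o(N),\qquad \nu=O(N),\qquad
F=\ell(\ell+1)+o(N^2)\quad\text{for }|z|\le\eta^{-1/2}.
\]
If $\ell$ stays bounded then $\chi\to0$, and $\ell$ approaches an integer.
Passing to a subsequence, we may assume that $\ell\to0$ or
$\liminf\ell\ge1$. We follow $n=zg'/g$ from the horizon to infinity.

\step{Step 1: leaving the horizon.}
Write $b-iK_+=Ee^{i\alpha}$ with $E>0$ and $|\alpha|<\pi/2$. Then
$E\cos\alpha\ge b/2$. On the segment $z=b+\sigma e^{i\alpha}$,
$0\le\sigma\le\eta^{-1/4}$, Eq.~(\ref{geq}) becomes
\begin{equation}\label{ray}
\sigma Pg_{\sigma\sigma}+2[E+(1-iA)\sigma]g_\sigma=Fg,\qquad
P=\sigma+2be^{-i\alpha},\qquad \re P\ge\sigma .
\end{equation}

Suppose $\ell\to0$, so that $F$ and $A$ tend to zero. The function
$w=Pg_\sigma/g$ has $|w(0)|\le2|F|$ and obeys
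\[
\sigma w_\sigma=F-\frac{2E+\sigma-2iA\sigma}{P}\,w-\frac{\sigma}{P}\,w^2 .
\]
We have $|\sigma/P|\le1$. Also $\re[(2E+\sigma)/P]\ge1/2$, because
\[
(2E+\sigma)\re P\ge\sigma^2+2b\sigma\cos\alpha+2b^2\ge\tfrac12|P|^2 .
\]
So $|w|$ decreases wherever $|w|=1/8$, and $|w|<1/8$ on the whole segment.

Suppose $\liminf\ell\ge1$. We use $\rho=Fg/g_\sigma$, which is a Riccati form
of the red-shift commutation of \cite{DR}. It has $\rho(0)=2E$ and
\[
\rho_\sigma=F+\frac{\rho(2E-\rho)}{\sigma P}
+\Big[2(1-iA)+\frac{PF_\sigma}{F}\Big]\frac{\rho}{P}.
\]
Here $PF_\sigma/F=O(\eta^2(1+\sigma)^2)=o(1)$ and
$\re(1/\sigma P)\ge|P|^{-2}$. On the line $\re\rho=E$ we have
$2E-\rho=\bar\rho$, so
\[
\re\rho_\sigma\ge\re F+|\rho/P|^2-2[1+o(N)]\,|\rho/P|
\ge\ell(\ell+1)-1-o(N^2)>0 .
\]
At $\rho=\infty$ the flow also points inward, since there
$(1/\rho)_\sigma=1/(\sigma P)$ has positive real part. Hence $\re\rho>E$ on
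the whole segment.

Let $z_1$ be the end of the segment. There
$n=(\sigma+be^{-i\alpha})g_\sigma/g$. In the first case $|n|<1/4$, and in the
second $|\arg n|\le\pi/2+o(1)$. In both cases $|\arg(n+\frac12)|<3\pi/4$.
Therefore $Y=(\ell-n)/(\ell+1+n)$ satisfies $|Y(z_1)|<\tan(3\pi/8)<3$.

\step{Step 2: crossing the barrier.}
Equation (\ref{geq}) can be written as
\[
(1-b^2/z^2)(zn'+n^2-n)+(2-2iA-2i\nu/z)\,n=F .
\]
For $|z_1|\le|z|\le\eta^{-1/2}$ it gives
$zn'=(\ell-n)(\ell+1+n)+o(N^2+|n|^2)$. As long as $|Y|\le3$, this means
\[
zY'=-(2\ell+1)[Y+o(1)] .
\]
Given $\beta\in[0,\pi]$, join $z_1$ to $z_2=\eta^{-1/2}e^{i\beta}$ by a
straight segment in $\log z$. Its length tends to infinity and its slope to
zero. Hence $Y(z_2)\to0$, that is, $n(z_2)=\ell+o(N)$. Since
$zq/\Delta=o(N)$, we obtain
\begin{equation}\label{grow}
zR'/R=\ell+o(N)\qquad\text{at }z=z_2 .
\end{equation}

\step{Step 3: reaching infinity.}
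We choose $\beta$ so that on the ray $z=se^{i\beta}$, $s>0$,
\begin{equation}\label{beta}
\im(\chi z)>0,\qquad\re(\chi^2z^2+2Bz)\le4|\chi|^2 .
\end{equation}
If $\im(B/\chi)\ge-2|\chi|$, take $\beta=\pi/2-\psi$. The real part in
(\ref{beta}) is then at most $|\chi|^2(4s-s^2)$. Since
$B/\chi=2\chi+\mu^2/\chi$, this covers case (i). It also covers case (ii) when
$\arg B\ge\psi$.

In the rest of case (ii), $\arg B<\psi$. Put $\varphi=\arg\omega$. From
$B=2\omega^2-\mu^2$ we get $\arg B\ge2\varphi$. From
$\re(\chi^2/\omega)=(1-\mu^2/|\omega|^2)\re\omega\ge0$ we get
$2\psi\le\pi/2+\varphi$. So $0<\psi-\arg B\le\pi/4$, and $\beta=\pi/2-\arg B$
satisfies (\ref{beta}).

On this ray, for $s\ge|z_2|$, let $\hat\Delta=s^2-b^2e^{-2i\beta}$ and
\[
\mathcal F=\re(\hat\Delta\bar RR_s)+\tfrac s2|R|^2 .
\]
By (\ref{rad}) and (\ref{beta}),
\[
\mathcal F_s\ge\re\hat\Delta\,|R_s|^2+s\re(\bar RR_s)
+\big[\tfrac12+\ell(\ell+1)-o(N^2)\big]|R|^2
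\ge\big[(\ell+\tfrac12)^2-o(N^2)\big]|R|^2\ge0 .
\]
By (\ref{grow}), $\mathcal F>0$ at $z_2$. But (\ref{bc2}) forces
$\mathcal F\to0$ at infinity, a contradiction. \hfill$\square$

\begin{lemma}\label{trap}
There is $\epsilon\in(0,1/8)$ such that no mode has $\omega=\omega_0-i\gamma$
with
\[
0\le\gamma\le\epsilon b,\qquad\mu\le(1+\epsilon)\omega_0,\qquad
\omega_0\ge\eta_0(\ell+1)/4 .
\]
\end{lemma}

\noindent\emph{Proof.}
We choose constants in the following order: $\delta$ small, $L$ large, $h$
small, $\epsilon$ small. The letters $C$ and $c$ denote positive constants
that do not depend on the mode, $a$, $\mu$, $h$ or $\epsilon$. They depend on
$\delta$ and $L$ only after these have been fixed. We write $\asymp$ for
equality up to such constants.

The hypotheses and (\ref{par}) give
\begin{equation}\label{sizes}
1+\ell+|\nu|\le C\omega_0,\qquad|\Lambda|\le C\omega_0^2,\qquad
|\im\Lambda|\le C\gamma\omega_0 .
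\end{equation}
A subscript $0$ will mean that $\omega$ is replaced by $\omega_0$, with $a$,
$\mu$, $m$ unchanged. Thus $-3\epsilon\omega_0^2\le\chi_0^2\le\omega_0^2$.
Let $\chi_+=[\max(\chi_0^2,0)]^{1/2}$. Since $\re\chi\ge0$,
\begin{equation}\label{chi}
|\chi-\chi_+|^2\le|\chi^2-\chi_+^2|\le C\epsilon\omega_0^2 .
\end{equation}

Introduce $Z=e^x$ by
\[
k=Z+\frac{\chi^2}{4Z},\qquad\sqrt D=\frac{dk}{dx}=Z-\frac{\chi^2}{4Z}.
\]
By (\ref{dual}), $u=D^{1/4}G$ obeys
\begin{equation}\label{schr}
u_{xx}+Qu=0,\qquad Q=V-\Lambda-\tfrac14,\qquad
V=b^2D+2\nu k+\frac{(Ak+B)^2+\chi^2/4}{D}.
\end{equation}
At fixed $x$ the potential $V$ is rational in $\omega$, so it has no branch
point. We use (\ref{schr}) for $\re x\ge x_L$ and $|\im x|\le4h$, where
\[
e^{x_L}=\tfrac12\chi_++\delta\omega_0 .
\]
For small $h$ and $\epsilon$, this half-strip has $\re k>0$ and $D\ne0$. In
particular it avoids the cut of $H$. On its left edge
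$|\sqrt D|\le3\delta\omega_0$, and the arguments of $k$, $\sqrt D$ and
$\Gamma$ tend to zero with $h$ and $\epsilon$. Also $|\Gamma|\ge\omega_0^2$.

\step{Step 1: the flux on the left edge.}
Let $Z_1$ correspond to a point of the left edge. Put
$\zeta=(k-\chi)/(k+\chi)=[(2Z-\chi)/(2Z+\chi)]^2$ and
$\tau=(2\chi)^{-1}\log\zeta$, so that $d\tau=dk/D$. Then
\[
G_{\tau\tau}+\mathcal RG=0,\qquad
\mathcal R=(Ak+B)^2+D(b^2D+2\nu k-\Lambda).
\]
Consider the path $\tau=\tau_1-e^{i\pi/4}\sigma$, $\sigma\ge0$, which starts at
$Z_1$. Since $\re(\chi e^{i\pi/4})>0$, $|\zeta|$ decreases to zero along it,
and $k\to\chi$. We claim that the path avoids the cut and that on it
\begin{equation}\label{small}
|\sqrt D|+|k-\chi|\le C\delta\omega_0 .
\end{equation}

If $\psi\ge-\pi/3$, then $|\arg Z_1-\psi|\le\pi/3+4h$ and $|\zeta_1|<1$. For
$|\zeta|\le|\zeta_1|$,
\[
|D|=\frac{4|\chi|^2|\zeta|}{|1-\zeta|^2}
\le\frac{4|\chi|^2|\zeta_1|}{(1-|\zeta_1|)^2}
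=\frac{|D(Z_1)|}{\cos^2(\arg Z_1-\psi)},\qquad
|k-\chi|^2=|\zeta D|\le|D| .
\]
The disc $|\zeta|<1$ is the half-plane $\re(k/\chi)>0$, which misses the cut.
This proves the claim.

If $\psi<-\pi/3$, then (\ref{chi}) gives $|\chi|\le C\sqrt\epsilon\,\omega_0$,
which is small compared with $|Z_1|$. For $0\le\sigma\le2/|Z_1|$, both $k$ and
$Z$ then equal $Z_1/(1+e^{i\pi/4}Z_1\sigma)$ up to a small relative error, and
the claim holds there. At the end of this stretch $\arg Z$ is close to
$-\arg(1+2e^{i\pi/4})\in(-\pi/4,-\pi/6)$. So $|\arg Z-\psi|\le\pi/3$, and the
previous argument applies to the rest of the path.

By (\ref{sizes}) and (\ref{small}), $\mathcal R=\Gamma^2[1+O(\delta)]$ on the
path. Define $y$ by $G_\tau/G=-i\Gamma(1+y)$. Then
\[
-y_\sigma=\Gamma e^{-i\pi/4}\,[\,O(\delta)-2y-y^2\,].
\]
The exponents of (\ref{Heq}) at $k=\chi$ are $0$ and $i\Gamma/\chi$. The second
is not real, because $\Gamma/\chi=2\omega+2\chi+\mu^2/\chi$ has positive real
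part. Hence $H(\chi)\ne0$, and $y\to0$ as $\sigma\to\infty$. For small
$\delta$ the disc $|y|<1/10$ is invariant as $\sigma$ decreases. On the left
edge we therefore have
\[
\frac{u_x}{u}=\frac{-i\Gamma(1+y)+k/2}{\sqrt D},\qquad|y|<\frac1{10}.
\]
There $|k|\le C|\Gamma|$, and $k$, $\sqrt D$, $\Gamma$ are nearly positive. So
for small $h$ and $\epsilon$,
\begin{equation}\label{flux}
\im(p\,u_x/u)<0\quad\text{on the left edge, whenever }|p-1|\le h .
\end{equation}

\step{Step 2: convexity.}
In this step $x\ge x_L$ is real, and $k$, $D$ are evaluated at $\omega_0$. The
real potential is
\[
V_0=b^2D+2\nu_0k+A_0^2+U,\qquad U=\frac{\alpha_1k+\alpha_2}{k^2-\chi_0^2},
\]
where $\alpha_1=2A_0B_0\ge3\omega_0^3$ and
$\alpha_2=B_0^2+(A_0^2+\frac14)\chi_0^2\ge\omega_0^4/2$. If $\chi_0^2\ge0$,
then $k/D$ and $1/D$ are series in $1/k$ with non-negative coefficients. If
$\chi_0^2<0$, then $|\chi_0^2|/k^2\le C\epsilon/\delta^2$, and the leading terms
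of these series dominate, together with their first two derivatives. In both
cases
\begin{equation}\label{convex}
\frac{d^2V_0}{dk^2}\ge2b^2+\frac{\omega_0^3}{k^3},\qquad
-\frac{dU}{dk}\ge\frac{\omega_0^4k}{D^2}.
\end{equation}
At $x_L$ the last quantity is at least $c\,\omega_0/\delta^3$, whereas
$2b^2k+2\nu_0\le C\omega_0$. We now fix $\delta$ so small that Step 1 holds and
$V_0$ is decreasing at $x_L$. Then $V_0$ has exactly one critical point
$x_*>x_L$, a minimum. Write $Z_*$ and $k_*$ for the corresponding values.

With $\delta$ fixed, we have $Z\ge c\,\omega_0$, $k\asymp\sqrt D\asymp Z$ and
$|k-k_*|\asymp|Z-Z_*|$. Define
\[
d=\frac{|Z-Z_*|}{Z+Z_*},\qquad
\mathcal V=b^2Z(Z+Z_*)+\frac{\omega_0^3(Z+Z_*)^2}{ZZ_*^2}.
\]
Integrating the first inequality in (\ref{convex}) from $k_*$ gives
\begin{equation}\label{slope}
\operatorname{sign}(x-x_*)\,\partial_xV_0\ge c\,d\,\mathcal V .
\end{equation}
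The equation for $k_*$ gives $|\nu_0|\le C(b^2Z_*+\omega_0^3/Z_*^2)$. In the
complex disc of radius $\delta/10$ about $x$ we still have $|\sqrt D|\asymp Z$,
so on this disc
\[
|V_0-A_0^2|\le C(b^2Z^2+|\nu_0|Z+\omega_0^3/Z)\le C\mathcal V .
\]
By Cauchy's estimate,
\begin{equation}\label{third}
|\partial_x^3V_0|\le C\mathcal V\quad\text{on the disc of radius }\delta/20 .
\end{equation}

\step{Step 3: the contour.}
For real $x\ge x_L$ put $X(x)=x+ihf(x)$, where
\[
f(x_*)=0,\qquad f'(x)=e^{-|x-x_1|/2},\qquad x_1=L+\log\max(Z_*,1/b).
\]
From here on $Z=e^x$ is real. For every $L$ we have
$|f|\le\min(4,|x-x_*|)\le Cd$. Taylor's formula, (\ref{slope}) and
(\ref{third}) give, for small $h$,
\[
\im V_0(X)=hf\,\partial_xV_0+O(h^3|f|^3\mathcal V)\ge c\,h|f|\,d\,\mathcal V .
\]

Next we pass from $\omega_0$ to $\omega$ at fixed $X$. On the segment between
them, $|\sqrt D|\asymp Z$, and $\partial_\omega k$ and $\partial_\omega\sqrt D$
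are bounded. Differentiating (\ref{schr}) term by term and using
(\ref{sizes}), we find $|\partial_\omega V|\le CZ$. Together with the bound on
$\im\Lambda$, this yields
\begin{equation}\label{ImQ}
\im Q(X)\ge c_1h\,\mathcal G-C\gamma Z,\qquad
\mathcal G=b^2Z\,|Z-Z_*|\,|f| ,
\end{equation}
where $c_1>0$ does not depend on $L$. If $L\ge1$ and $x\ge x_1$, then
$f\ge1/2$ and $Z-Z_*\ge Z/2$, so
\begin{equation}\label{wall}
\mathcal G\ge\tfrac14b^2Z^2\ge\tfrac14e^{2L}\qquad(x\ge x_1).
\end{equation}
We fix $L\ge1$ with $c_1e^{2L}\ge4$.

\step{Step 4: the integral identity.}
Now write $u$ for $u(X(x))$, and let $p=1/(1+ihf')$. Then $p(pu')'+Qu=0$. Since
$f(\infty)>0$, (\ref{decay}) shows that $u$ and $u'$ decay faster than any
power of $Z$. Multiply by $\bar u$, integrate over $x\ge x_L$ and take the
imaginary part:
\[
0=-\im(p^2\bar uu')\big|_{x_L}
+\int\big[-\im p^2\,|u'|^2-\im(pp'\bar uu')+\im Q\,|u|^2\big]dx .
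\]
The boundary term is non-negative by (\ref{flux}). Moreover
$-\im p^2=2hf'+O(h^3f'^3)$, $-pp'=ihf''p^3$ and $|f''|=f'/2$. Using
(\ref{ImQ}) and $\gamma\le\epsilon b$, and dividing by $h$, we get
\begin{equation}\label{ineq}
\int\big[2f'|u'|^2+f''\re(\bar uu')+c_1\mathcal G|u|^2\big]dx
\le Ch\int f'^2(|u|^2+|u'|^2)\,dx+\frac{C\epsilon}{h}\int bZ|u|^2dx .
\end{equation}

Put $v=\sqrt{f'}\,u$ and
\[
\mathcal E=\int\big(|v'|^2+c_1\mathcal G|u|^2\big)dx .
\]
Since $f''/f'=\frac12\operatorname{sign}(x_1-x)$,
\[
\int\big[2f'|u'|^2+f''\re(\bar uu')\big]dx
=2\int|v'|^2dx+\tfrac14|v(x_L)|^2-\tfrac12|v(x_1)|^2 .
\]
By (\ref{wall}), $|v(x_1)|^2\le\int_{x_1}^\infty(|v'|^2+|v|^2)\,dx\le\mathcal E$.
So the left side of (\ref{ineq}) is at least $\mathcal E/2$. The same bound
gives $|v(x)|^2\le2(1+|x-x_1|)\mathcal E$, and hence
\begin{equation}\label{hardy}
\int f'|v|^2dx\le C\mathcal E .
\end{equation}
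Thus the first integral on the right of (\ref{ineq}) is at most $C\mathcal E$.

We claim that the second is also at most $C\mathcal E$. Let $J=bZ_*$. If
$J\le1$, then $bZ|u|^2=e^Lf'|v|^2$ for $x\le x_1$, and $bZ\le4\mathcal G$ for
$x\ge x_1$. The claim then follows from (\ref{hardy}).

If $J>1$, then $x_1=x_*+L$, and
\[
\mathcal G/(bZ)\ge cJ\min(1,|x-x_*|)^2 .
\]
So $bZ\le C\mathcal G$ outside the interval $I$ on which
$|x-x_*|\le J^{-1/2}/2$. On $I$ we have $bZ|u|^2\le CJ|v|^2$. Comparing $v$
with its mean over the adjacent interval
$I'=[x_*+J^{-1/2}/2,\;x_*+J^{-1/2}]$, we find
\[
J\int_I|v|^2dx\le CJ\int_{I'}|v|^2dx+C\int|v'|^2dx\le C\mathcal E .
\]
This proves the claim.

Inequality (\ref{ineq}) now reads $\mathcal E/2\le C(h+\epsilon/h)\mathcal E$.
Choosing first $h$ and then $\epsilon$ small gives $\mathcal E=0$. Hence
$H\equiv0$, a contradiction. \hfill$\square$

\medskip
As a check on (\ref{schr}), take $a=0$ and a large real $\omega$. For $\mu=0$
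the minimum of $Q$ lies at $k=2\omega$, and it vanishes when
$\ell^2\simeq27\omega^2$. For $\omega=\mu$ it lies at $k=\omega$, and it
vanishes when $\ell\simeq4\mu$. These are the known values for the photon
sphere and for the marginally bound circular orbit.

For growing modes we use Whiting's energy argument \cite{Whiting}.

\begin{lemma}\label{up}
No mode has $\im\omega>0$ and $|\omega|\ge2\mu$.
\end{lemma}

\noindent\emph{Proof.}
Let $\varphi=\arg\omega\in(0,\pi/2]$. Since $|\mu^2/\omega^2|\le1/4$,
\[
0\le\psi-\varphi=\tfrac12\arg(1-\mu^2/\omega^2)
\le\tfrac12\cdot\frac{\frac14\sin2\varphi}{3/4}\le\frac{\varphi}{3}.
\]
So the five numbers $\chi$, $\omega$, $\omega^2/\chi$, $\omega^3/\chi^2$,
$\omega^4/\chi^3$ have arguments in $[0,\pi/2]$. On the ray $k=\chi y$, $y>1$,
the function $G$ decays at infinity by (\ref{decay}). It vanishes like a power
at $y=1$, because $\im(\Gamma/\chi)>0$. Multiplying (\ref{dual}) by
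$\bar G/\chi$ and integrating gives
\[
\int_1^\infty\Big\{-\frac{(y^2-1)|G_y|^2+\ell(\ell+1)|G|^2}{\chi}
+(W-2amy)|G|^2\Big\}dy=0,
\]
where
\[
W=b^2\chi(y^2-1)+4\omega y+\frac{(2\omega y+\chi+\omega^2/\chi)^2}{\chi(y^2-1)}
+\frac{2\omega^2}{\chi}+(2-a^2s_0)\chi .
\]
This is a combination of the five numbers above with positive coefficients, so
$\im W>0$. Also $\im(-1/\chi)>0$, and $2amy$ is real. The imaginary part of the
identity forces $G\equiv0$, a contradiction. \hfill$\square$

\step{Proof of the theorem.}
Take $c_0=\min(\eta_0/4,\epsilon/2)$, and again let $N=\ell+1$.

(a) Suppose $\omega=\omega_0-i\gamma$ with $0\le\gamma<c_0\kappa$, so that
$\gamma\le c_0b$. By Lemma~\ref{low}, $\omega_0+\gamma+\mu>\eta_0N$. If
$\mu\le c_0N$, this gives $\omega_0\ge\eta_0N/2\ge\mu$. So under either
hypothesis $\mu\le\omega_0/(1-c_0)\le(1+\epsilon)\omega_0$. It follows that
$3\omega_0+c_0N>\eta_0N$, and $\omega_0\ge\eta_0N/4$. This contradicts
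Lemma~\ref{trap}.

(b) The first statement is Lemma~\ref{up}. If $\mu\le|\omega|<2\mu$ and
$\mu\le c_0N$, then $|\omega|+\mu\le\eta_0N$. This contradicts
Lemma~\ref{low}(ii). \hfill$\square$

\section{Conclusion}

We have shown that the damping observed in \cite{KZ06} obeys a bound that is
uniform in the field mass, the spin and the multipole numbers. For
$\mu M\le c_0$, every mode, of any overtone, is either damped at a rate of at
least $c_0\kappa$ or is a growing bound state with $|\omega|<\mu$. Since
$\ell\ge|m|$, the same holds for any mass once $|m|$ is large enough. This
settles the behavior at large $m$, which was inferred in \cite{KZ06} from the
modes with $\ell=6$.

For arbitrary mass, a quasinormal branch cannot come within $c_0\kappa$ of the
real axis while $|\re\omega|\ge(1-c_0)\mu$. A quasi-resonance of a
non-extremal Kerr black hole must therefore satisfy
\[
\mu M\ge c_0(\ell+1),\qquad|\omega|\le(1-c_0)\mu .
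\]
In particular, quasinormal modes do not accumulate at the branch points, in
contrast to the quasi-bound states on the other sheet. Even for $a=0$ this
strengthens the condition $|\omega|\le\mu$ of \cite{KZ05}.

The form of (\ref{main}) agrees with the known numerical and asymptotic
results. The quasi-resonances of \cite{Ohashi,KZ05,KZ06} indicate that some
restriction on $\mu$ is necessary. The near-extremal modes of
\cite{Hod,CRC} have damping proportional to $\kappa$, which indicates that
this factor cannot be improved. We have not reproved either fact.

We have not computed $c_0$, and the proof would give only a small value. Also,
for $\mu M>c_0(\ell+1)$ the theorem does not exclude growing bound states with
$\mu\le|\omega|<2\mu$. It does show that a damped mode cannot become one by
crossing the real axis in that range.

\end{document}
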